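\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\tr{{\rm Tr}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\frE{{\mathfrak E}}
\def\frK{{\mathfrak K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[Scattering for the GP hierarchy at finite energy]
{Well-posedness and scattering for the Gross-Pitaevskii hierarchy at finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the exponential energy growth condition from the scattering theory of the
defocusing cubic Gross-Pitaevskii (GP) hierarchy in $\R^3$. Every de Finetti state with
finite energy per particle generates a global solution that scatters, and the wave
operators are homeomorphisms. The $k$-th marginal scatters in the $H^1$ trace class exactly
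when the $k$-th higher order energy is finite. Uniqueness requires only an arbitrarily
small amount of regularity or integrability beyond the energy. In the focusing case the
growth condition is sharp: every faster rate admits data with no local solution.
\end{abstract}

\maketitle

\section{Introduction}

The cubic GP hierarchy governs the marginal density matrices of an infinite Bose gas with
contact interaction. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} proved that
solutions of the defocusing hierarchy in $\R^3$ scatter, provided that the $H^1$ trace norm
of the $k$-th marginal grows at most exponentially in $k$. They also found data of faster
growth for which the focusing hierarchy blows up instantaneously.

This paper examines the growth condition for both signs of the interaction. In the
defocusing case we replace it by finiteness of the energy per particle, a single condition
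on the first two marginals, which is also necessary for scattering in the energy norm. In
the focusing case we show that the exponential rate cannot be relaxed at all.

The main difficulty is uniqueness. It was first proved by Erd\H os, Schlein and Yau
\cite{ESY}. Klainerman and Machedon \cite{KM} gave a shorter argument under a space-time
condition, and the quantum de Finetti theorem was brought into the problem in
\cite{CHPS2}. Later work lowered the regularity \cite{HTX,HS} and reached the
energy-critical hierarchy \cite{CHS}. Ammari, Liard and Rouffort \cite{ALR} identified the
hierarchy with a Liouville equation, and used a superposition principle to reduce its
uniqueness to that of the nonlinear Schr\"odinger equation (NLS). These results assume
exponential bounds in $k$. Ammari and Liard \cite{AL} need only a second moment, but under
a Lipschitz condition that holds for the Hartree equation and the one-dimensional cubic
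NLS, and fails for the cubic NLS in $\R^3$.

We use the reduction of \cite{AL,ALR}. At finite energy it produces weak solutions of the
NLS whose energy is merely integrable in time. This class is supercritical for the scaling.
It is covered neither by unconditional uniqueness in $C_t\dot H^{1/2}$ \cite{LZ}, nor by
weak-strong uniqueness under an energy inequality \cite{St}. Most of the paper is devoted
to a uniqueness theorem for such solutions, Theorem \ref{thm-NLS}.

\subsection{Definition of the GP hierarchy}

For a sequence $\Gamma=(\gamma^{(k)})_{k\in\N}$ of bosonic density matrices, the hierarchy
reads
\begin{equation}\label{eq-GP}
 i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]
 +\lambda B_{k+1}\gamma^{(k+1)},\qquad k\in\N,
\end{equation}
where $B_{k+1}\gamma^{(k+1)}=\sum_{j=1}^k\tr_{k+1}[\delta(x_j-x_{k+1}),\gamma^{(k+1)}]$.
The sign $\lambda=1$ is defocusing and $\lambda=-1$ is focusing. We write $U^{(k)}(t)$ for
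conjugation by $(e^{it\Delta})^{\otimes k}$, and
\[
 \|\gamma^{(k)}\|_{k,s}:=\tr\,\Big|\prod_{j=1}^k(1-\Delta_{x_j})^{s/2}
 (1-\Delta_{x_j'})^{s/2}\gamma^{(k)}\Big| .
\]
The growth condition is the requirement that $\|\gamma^{(k)}\|_{k,1}\le R^{2k}$ for some
$R$ and all $k$.

\subsection{The cubic NLS}

Let $\|\cdot\|_p$ be the norm of $L^p(\R^3)$ and let $F(\phi)=|\phi|^2\phi$. For
$\phi\in H^1$ we denote by $S_t\phi$ the maximal $C_tH^1$ solution of
\begin{equation}\label{eq-NLS}
 i\partial_tv+\Delta v=\lambda F(v),\qquad v(0)=\phi,
\end{equation}
and call it a \emph{strong solution}. It conserves mass. For $\lambda=1$ it is global and
conserves
\[
 H[\phi]:=\|\phi\|_{H^1}^2+\tfrac12\|\phi\|_4^4 .
\]
We set $H=\infty$ outside $H^1$. Then $H$ is weakly lower semicontinuous on $L^2$.

We use the following standard facts; see \cite{Ca,Tao}. On an interval containing $s$, the
endpoint Strichartz estimate \cite{KT} is
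\begin{equation}\label{eq-Str}
 \|w\|_{L^\infty L^2\cap L^2L^6}\lesssim\|w(s)\|_2+\|(i\partial_t+\Delta)w\|_{L^1L^2}.
\end{equation}
If $\Lambda\ge1$ and $\|\phi\|_{H^1}^2\le\Lambda$, then $v=S_t\phi$ exists on
$I=[0,\tau]$ for $\tau\le c\Lambda^{-2}$, and
\begin{equation}\label{eq-LWP}
 \|v\|_{L^\infty H^1\cap L^2W^{1,6}}+\|F(v)\|_{L^1H^1}\lesssim\Lambda^{1/2},
 \qquad \int_I\|v\|_\infty^2\,dt\lesssim\tau^{1/2}\Lambda .
\end{equation}
The last bound uses $\|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6$. On an interval where
$\int\|v\|_\infty^2dt\le1$, the $H^2$ norm of $v$ changes by at most a constant factor.

Bourgain's bilinear estimate, in the form of \cite[Lemma 3.4]{CKSTT2}, gives for small
$\epsilon>0$
\begin{equation}\label{eq-bil}
 \|y\,e^{i(t-s)\Delta}f\|_{L^2_{t,x}}\lesssim_\epsilon
 \big(\|y(s)\|_{H^1}+\|(i\partial_t+\Delta)y\|_{L^1H^1}\big)\|f\|_{\dot H^{-1/2+\epsilon}}.
\end{equation}

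\subsubsection{The defocusing NLS}

The interaction Morawetz functional is
\[
 \cM[f]=\iint\frac{x-y}{|x-y|}\cdot{\rm Im}(\bar f\nabla f)(x)\,|f(y)|^2\,dx\,dy .
\]
Clearly $|\cM[f]|\le\|f\|_2^3\|\nabla f\|_2$. An integration by parts and Hardy's
inequality give
\begin{equation}\label{eq-MLip}
 |\cM[f]-\cM[g]|\lesssim\|f-g\|_2\,(\|f\|_2+\|g\|_2)^2(\|\nabla f\|_2+\|\nabla g\|_2).
\end{equation}
If $w\in C([t_1,t_2];H^1)$ solves $i\partial_tw+\Delta w=F(w)+R$ with $R\in L^1H^1$, then
\begin{equation}\label{eq-Mor}
 c\int_{t_1}^{t_2}\|w\|_4^4\,dt\le\cM[w(t_2)]-\cM[w(t_1)]
 +C\int_{t_1}^{t_2}\|w\|_2^2\|\nabla w\|_2\|R\|_2\,dt
\end{equation}
with absolute constants $c,C>0$. This is the inequality of \cite{CKSTT1} with the forcing
terms retained \cite[Section 5]{TVZ} and bounded as in \eqref{eq-MLip}.

\begin{theorem}[\cite{GV}; see also {\cite[Section 7.8]{Ca}}, {\cite[Section 3.6]{Tao}}]
\label{thm-GV}
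Let $\lambda=1$. The limits $g_\pm(\phi)=\lim_{t\to\pm\infty}e^{-it\Delta}S_t\phi$ exist in
$H^1$ and define homeomorphisms of $H^1$, with $\|g_\pm(\phi)\|_2=\|\phi\|_2$ and
$\|g_\pm(\phi)\|_{H^1}^2=H[\phi]$. The map $\phi\mapsto S_t\phi$ is continuous in $H^1$,
uniformly in $t\in\R$.
\end{theorem}

\subsection{The quantum de Finetti theorem}

Let $\B$ be the closed unit ball of $L^2(\R^3)$ with its weak topology, which is compact
and metrizable. We call $\Gamma$ a \emph{de Finetti state} if
\begin{equation}\label{eq-dF}
 \gamma^{(k)}=\int d\mu(\phi)\,(|\phi\rangle\langle\phi|)^{\otimes k},\qquad k\in\N,
\end{equation}
for a Borel probability measure $\mu$ on $\B$ that is invariant under
$\phi\mapsto e^{i\theta}\phi$. By the quantum de Finetti theorems \cite{LNR}, this covers
all weak-* limits of marginals of $N$-boson states. It also covers all \emph{admissible}
sequences, meaning $\gamma^{(k)}\ge0$, $\tr\gamma^{(1)}=1$ and
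$\tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$; these correspond to measures on the unit sphere.

By the Stone-Weierstrass theorem, $\mu$ is unique, and weak-* convergence of all marginals
is equivalent to weak convergence of the measures on $\B$. Moreover
$\|\gamma^{(k)}\|_{k,s}=\int d\mu\,\|\phi\|_{H^s}^{2k}\in[0,\infty]$. If
$\int d\mu\,\|\phi\|_3^3<\infty$, the interaction term is the tempered distribution
\[
 B_{k+1}\gamma^{(k+1)}=\int d\mu(\phi)\sum_{j=1}^k\big(|\phi(x_j)|^2-|\phi(x_j')|^2\big)
 \prod_{\ell=1}^k\phi(x_\ell)\overline{\phi(x_\ell')} .
\]
Throughout, a \emph{solution} of the hierarchy is a weak-* continuous family of de Finetti
states $\Gamma(t)$, with measures $\mu_t$, such that $\int d\mu_t\,\|\phi\|_3^3$ is locally
integrable in $t$ and \eqref{eq-GP} holds in the sense of distributions. The solutions
considered in \cite{CHPS,CHPS2} are of this kind.

\section{Statement of main results}

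\subsection{Scattering at finite energy}

For a de Finetti state, $p>0$ and $\delta\ge0$, let
\begin{align*}
 \cE_p(\Gamma)&:=\int d\mu(\phi)\,H[\phi]^p,\\
 \cQ_\delta(\Gamma)&:=\int\frac{d\xi}{(2\pi)^3}\,|\xi|^\delta\,
 \tr\big(e^{i\xi\cdot(x_1-x_2)}\gamma^{(2)}\big)
 =\int d\mu(\phi)\,\big\||\phi|^2\big\|_{\dot H^{\delta/2}}^2 .
\end{align*}
For admissible $\Gamma$ and integer $p$, $\cE_p$ is a multiple of the higher order energy
of \cite{CP}. The quantity $\cQ_\delta$ is a moment of the static structure factor. The
energy per particle,
\[
 \cE_1(\Gamma)=\|\gamma^{(1)}\|_{1,1}+\tfrac12\cQ_0(\Gamma),
\]
involves only $\gamma^{(1)}$ and $\gamma^{(2)}$.

Let $\frE$ be the set of de Finetti states with $\cE_1<\infty$. Convergence in $\frE$ means
weak-* convergence of all marginals together with convergence of $\cE_1$. We define the
space $\frK$ of asymptotic states in the same way, with $\|\gamma^{(1)}\|_{1,1}$ in place
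of $\cE_1$.

\begin{theorem}\label{thm-main}
Let $\lambda=1$, and let $\Gamma_0\in\frE$ have de Finetti measure $\mu$.
\begin{itemize}
\item[(i)] (Existence.) The formula
\begin{equation}\label{eq-sol}
 \gamma^{(k)}(t)=\int d\mu(\phi)\,(|S_t\phi\rangle\langle S_t\phi|)^{\otimes k}
\end{equation}
defines a global solution. It conserves every $\cE_p$, and for every bounded interval $J$,
\[
 \int_J\cQ_{1/3}(\Gamma(t))\,dt\le C|J|^{1/3}\cE_1(\Gamma_0).
\]
\item[(ii)] (Uniqueness.) Let $\Gamma(t)$ be a solution on an interval containing $0$,
with $\Gamma(0)=\Gamma_0$ and $\cE_1(\Gamma(t))$ locally integrable. If for some $\delta>0$
one of
\begin{equation}\label{eq-three}
 \cQ_\delta(\Gamma(t)),\qquad\|\gamma^{(1)}(t)\|_{1,1+\delta},\qquad
 \cE_{1+\delta}(\Gamma(t))
\end{equation}
is locally integrable, then $\Gamma(t)$ is given by \eqref{eq-sol}.
\item[(iii)] (Scattering.) Let $\Gamma_\pm$ have de Finetti measure $(g_\pm)_\#\mu$. If
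$0<s\le1$ and $\cE_{ks}(\Gamma_0)<\infty$, then the solution \eqref{eq-sol} satisfies
\begin{equation}\label{eq-scat}
 \lim_{t\to\pm\infty}\big\|U^{(k)}(-t)\gamma^{(k)}(t)-\gamma_\pm^{(k)}\big\|_{k,s}=0 .
\end{equation}
In particular this holds for every $k$ with $s=1/k$. Moreover, in $[0,\infty]$,
\begin{equation}\label{eq-sharp}
 \lim_{t\to\pm\infty}\|\gamma^{(k)}(t)\|_{k,1}=\|\gamma_\pm^{(k)}\|_{k,1}=\cE_k(\Gamma_0).
\end{equation}
Hence the $k$-th marginal scatters in the space normed by $\|\cdot\|_{k,1}$ if and only if
$\cE_k(\Gamma_0)<\infty$.
\item[(iv)] (Wave operators and stability.) The maps $\Gamma_0\mapsto\Gamma_\pm$ are
homeomorphisms of $\frE$ onto $\frK$. If $\Gamma_{0,n}\to\Gamma_0$ in $\frE$, then
$\sup_{t\in\R}\|\gamma_n^{(k)}(t)-\gamma^{(k)}(t)\|_{k,1/k}\to0$ for every $k$.
\end{itemize}
\end{theorem}

Thus every finite energy datum has exactly one solution for which $\cE_1$ and some
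$\cQ_\delta$, $\delta>0$, are locally integrable. The scattering theorem of \cite{CHPS} is
\eqref{eq-scat} with $s=1$, under the assumption that $\cE_k(\Gamma_0)\le R^k$ for all $k$.

\subsubsection{Weak solutions of the NLS}

A \emph{weak solution} of \eqref{eq-NLS} is a continuous map $u:[0,T]\to\B$ that lies in
$L^3_{t,x}$ and satisfies the time-integrated equation in $H^{-2}$. Let $P_L$,
$L=1,2,4,\dots$, be smooth inhomogeneous Littlewood-Paley projections, and put
$P_{\le N}=\sum_{L\le N}P_L$ and $P_{>N}=1-P_{\le N}$. Part (ii) rests on the following
result.

\begin{theorem}\label{thm-NLS}
Let $\lambda=1$, and let $u$ be a weak solution with $u(0)=\phi\in H^1$ and
$\int_0^TH[u(t)]\,dt<\infty$. Assume that for some $\sigma>0$ and $C<\infty$,
\begin{equation}\label{eq-Ons}
 \int_0^T\|P_{>N}u\|_3^3\,dt\le CN^{-1-\sigma},\qquad N\ge1 .
\end{equation}
Then $u(t)=S_t\phi$ on $[0,T]$.
\end{theorem}

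\subsection{Energy growth condition}

For the focusing hierarchy we consider data with
\begin{equation}\label{eq-Rk}
 \|\gamma_0^{(k)}\|_{k,1}\le R_k^{2k},\qquad k\in\N,
\end{equation}
and solutions on $[0,T]$ with
\begin{equation}\label{eq-class}
 \int_0^T\|\gamma^{(2)}(t)\|_{2,1}\,dt<\infty .
\end{equation}

\begin{theorem}\label{thm-foc}
Let $\lambda=-1$, and let $(R_k)$ be any sequence with $R_k\ge2$.
\begin{itemize}
\item If $\liminf R_k<\infty$, then every de Finetti state satisfying \eqref{eq-Rk} has,
for some $T>0$, a unique solution satisfying \eqref{eq-class}.
\item If $R_k\to\infty$, then there is an admissible state satisfying \eqref{eq-Rk} that
has no solution satisfying \eqref{eq-class}, for any $T>0$.
\end{itemize}
\end{theorem}

\subsection{Remarks}
\begin{itemize}
\item The ill-posedness result of \cite{CHPS} treats $R_k=Ce^{ck^\delta}$, and blowup there
means divergence of a family of truncated solutions. Theorem \ref{thm-foc} allows every
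divergent rate and excludes all solutions in the class \eqref{eq-class}.
\item We do not know whether Theorem \ref{thm-main}(ii) holds with $\delta=0$. Integrability
of the energy by itself gives \eqref{eq-Ons} with $\sigma=0$, so Theorem \ref{thm-NLS}
misses the pure energy class by an arbitrarily small power.
\item Condition \eqref{eq-Ons} asks for slightly more than $1/3$ of a derivative in
$L^3_{t,x}$, like Onsager's condition for the Euler equations \cite{CET}. The scale
invariant amount would be $2/3$.
\end{itemize}

\section{Proof of Theorem \ref{thm-main}}

In this section we assume Theorem \ref{thm-NLS}. We begin with the passage from the
hierarchy to trajectories, following \cite{AL,ALR}.

\begin{lemma}\label{lm-sup}
Let $\lambda=\pm1$, and let $\Gamma(t)$ be a solution on $[0,T]$. Then there is a
probability measure on $C([0,T];\B)$, concentrated on weak solutions $u$ of
\eqref{eq-NLS}, under which $u(t)$ has law $\mu_t$ for every $t$.
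\end{lemma}

\begin{proof}
Let $(\chi_n)$ be the Hermite basis. The coordinates $z_n=\langle\chi_n,\phi\rangle$ embed
$\B$ as a compact subset of $\mathbb C^\N$. Put
$b_n(\phi)=i\langle\Delta\chi_n,\phi\rangle-i\lambda\langle\chi_n,F(\phi)\rangle$ on
$\B\cap L^3$, and $b_n=0$ elsewhere. Since $|b_n|\le C_n(1+\|\phi\|_3^3)$, each $b_n$ is
integrable for $d\mu_t\,dt$. We claim that for smooth $f=f(z_1,\dots,z_n)$,
\[
 \frac d{dt}\int f\,d\mu_t=\int\sum_{j\le n}
 \big(b_j\partial_{z_j}f+\bar b_j\partial_{\bar z_j}f\big)\,d\mu_t
\]
in the sense of distributions. For a monomial of degree $k$ in both $z$ and $\bar z$, this
is \eqref{eq-GP} tested against a product of Hermite functions. For all other monomials,
both sides vanish by phase invariance. The claim follows because polynomials are dense in
$C^1$ of the closed unit ball of $\mathbb C^n$.

The superposition principle \cite[Theorem 7.1]{AT} states the following. A weakly
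continuous probability solution of such a continuity equation on $\R^\infty$, for a Borel
vector field with integrable components, is the family of marginals of a probability
measure on integral curves of the field. These curves lie in $\B$ at rational times, hence
at all times. By Fubini's theorem they belong almost surely to $L^3_{t,x}$. Since the span
of the $\chi_n$ is dense in $H^2$, they are weak solutions.
\end{proof}

\subsection{Existence}

Each integrand in \eqref{eq-sol} solves \eqref{eq-GP}, and
$\|S_t\phi\|_3^3\lesssim H[\phi]$. Hence \eqref{eq-sol} is a solution, and it conserves
$\cE_p$.

Let $v=S_t\phi$ with $\phi\in\B\cap H^1$. By \eqref{eq-Mor},
$\int_\R\|v\|_4^4\,dt\lesssim H[\phi]^{1/2}$. By Sobolev's inequality,
$\||v|^2\|_{\dot H^{1/2}}\lesssim\|\nabla|v|^2\|_{3/2}\lesssim H[\phi]$. Interpolation and
H\"older's inequality give
\[
 \int_J\big\||v|^2\big\|_{\dot H^{1/6}}^2dt
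 \lesssim H[\phi]^{2/3}\int_J\|v\|_4^{8/3}dt\lesssim|J|^{1/3}H[\phi].
\]
Integrating with respect to $\mu$ proves (i).

\subsection{Uniqueness}

By time reversal it suffices to work on $[0,T]$. We apply Lemma \ref{lm-sup}. Almost every
trajectory has $u(0)\in H^1$ and $\int H[u]\,dt<\infty$. In particular $u\in L^4_{t,x}$ and
$\|P_{>N}u\|_{L^2_{t,x}}\lesssim N^{-1}$. We verify \eqref{eq-Ons} almost surely. We may
assume $\delta<1$.

If the second quantity in \eqref{eq-three} is integrable, then $u\in L^2H^{1+\delta}$, and
\[
 \|P_{>N}u\|_{L^3_{t,x}}^3\lesssim\|P_{>N}u\|_{L^2_{t,x}}\|u\|_{L^4_{t,x}}^2
 \lesssim N^{-1-\delta}.
\]
If the first is integrable, then $u\in L^4L^{12/(3-\delta)}\cap L^\infty L^2$. If the third
is integrable, then $u\in L^{4+4\delta}L^4\cap L^2L^6$. In both of these cases
interpolation gives $u\in L^q_{t,x}$ for some $q>4$. Interpolating between $L^2_{t,x}$ and
$L^q_{t,x}$ then yields \eqref{eq-Ons} with $1+\sigma=2(q-3)/(q-2)>1$.

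By Theorem \ref{thm-NLS}, $u(t)=S_tu(0)$ almost surely. Thus $\mu_t=(S_t)_\#\mu$, which
is (ii).

\subsection{Scattering and wave operators}

Telescoping gives
\begin{equation}\label{eq-tel}
 \big\|(|f\rangle\langle f|)^{\otimes k}-(|g\rangle\langle g|)^{\otimes k}\big\|_{k,s}
 \le2k\max(\|f\|_{H^s},\|g\|_{H^s})^{2k-1}\|f-g\|_{H^s}.
\end{equation}
As in \cite{CHPS}, take $f=e^{-it\Delta}S_t\phi$ and $g=g_\pm(\phi)$. The right side tends
to zero by Theorem \ref{thm-GV}. It is at most $4kH[\phi]^{ks}$, because
$\|f\|_{H^s}\le\|f\|_{H^1}^s$ on $\B$. Dominated convergence gives \eqref{eq-scat}. Since
$\|S_t\phi\|_{H^1}^2$ is at most $H[\phi]$ and converges to it, Fatou's lemma gives
\eqref{eq-sharp}.

The maps $g_\pm$ commute with phases. So by Theorem \ref{thm-GV}, push-forward under
$g_\pm$ is a bijection of $\frE$ onto $\frK$, and it carries $\cE_1$ to
$\|\gamma^{(1)}\|_{1,1}$.

Let $\Gamma_{0,n}\to\Gamma_0$ in $\frE$. By Skorokhod's theorem, their measures are the
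laws of random variables with $\phi_n\to\phi$ in $\B$ almost surely. Lower semicontinuity
and dominated convergence give $(H[\phi]-H[\phi_n])_+\to0$ in $L^1$. The means converge,
so $H[\phi_n]\to H[\phi]$ in $L^1$, and almost surely along a subsequence. Both terms of
$H$ are lower semicontinuous, so each converges separately. Hence $\phi_n\to\phi$ in $H^1$
almost surely along that subsequence.

It follows that $g_\pm(\phi_n)\to g_\pm(\phi)$, and therefore $\Gamma_{\pm,n}\to\Gamma_\pm$
in $\frK$. The uniform convergence in (iv) follows from Theorem \ref{thm-GV} and
\eqref{eq-tel}, with the uniformly integrable majorant $4k(H[\phi_n]+H[\phi])$. The
argument applies to every subsequence, so both conclusions hold for the full sequence.
Continuity of the inverse maps is proved in the same way, with $\|\cdot\|_{H^1}^2$ and
$g_\pm^{-1}$ in place of $H$ and $g_\pm$. \qed

\section{Proof of Theorem \ref{thm-NLS}}

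Write $e(t)=H[u(t)]$. This function is integrable and lower semicontinuous. Implicit
constants may depend on $u$, $T$ and the exponents.

The proof alternates between two statements. The first bounds the $L^3_{t,x}$ distance
between $u$ and strong solutions that are close to it in $L^2$. The second says that, where
its energy is moderate, $u$ follows strong solutions with few interruptions. Each implies
the other, and every round improves the exponent. The second statement is obtained by a
high-low decomposition and an almost conserved energy, in the spirit of \cite{Bo,CKSTT1}.

\subsection{Comparison with strong solutions}

\begin{lemma}\label{lm-exit}
Let $m>0$, and let $v$ be a strong solution on $I=[s,s']\subset[0,T]$ with
$\int_I\|v\|_\infty^2dt\le1/16$ and $\|u(s)-v(s)\|_2^2\le m/4$. Then either
$\|u-v\|_2^2\le m$ on all of $I$, or this bound holds on some $I'=[s,t]\subset I$ with
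\[
 \int_{I'}\|u-v\|_3^3\,dt\ge\frac m{4\|v\|_{L^\infty(I\times\R^3)}} .
\]
\end{lemma}

\begin{proof}
Let $w=u-v$. Since $w\in L^4_{t,x}$ and $F(u)-F(v)\in L^{4/3}_{t,x}$, mollification in $x$
justifies
\[
 \|w(t)\|_2^2-\|w(s)\|_2^2=2\,{\rm Im}\int_s^t\!\!\int\bar w\,(F(u)-F(v)).
\]
Now $F(u)-F(v)=|u|^2w+(|u|^2-|v|^2)v$, and the first term does not contribute. So the right
side is at most $\int_s^t(4\|v\|_\infty^2\|w\|_2^2+2\|v\|_\infty\|w\|_3^3)$. Apply this at
the first time when $\|w\|_2^2=m$.
\end{proof}

Fix a large constant $C_0$, depending on $u$ and $T$. An \emph{$m$-family} consists of at
most $m^{-1/5}$ non-overlapping compact intervals $I_j\subset[0,T]$, together with strong
solutions $v_j$ on $I_j$, such that
\begin{equation}\label{eq-fam}
\begin{gathered}
 \sup_{I_j}\|u-v_j\|_2^2\le m,\qquad
 \|v_j\|_{L^\infty(I_j\times\R^3)}+H[v_j]\le m^{-1/3},\\
 \int_{I_j}\|v_j\|_\infty^2\,dt\le\frac1{16},\qquad\sum_j|I_j|H[v_j]\le C_0 .
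\end{gathered}
\end{equation}
Given a family, we put $w=u-v_j$ on $I_j$ and $w=0$ at all other times. Then
$\int H[w]\,dt\lesssim1$. We set $Y=\int\|w\|_3^3\,dt<\infty$. The two statements are as
follows.

\noindent{\bf Property $A(a)$.} For all small $m$, every $m$-family satisfies
$Y\lesssim m^{1+a}$.

\noindent{\bf Property $B(d)$.} For every large $\Lambda$ there is a union $G\subset[0,T]$
of $O(\Lambda^2)$ non-overlapping compact intervals, and a strong solution on each of them,
denoted collectively by $\tilde u$, with the following properties. The set $G$ has
$O(\Lambda^{1-d})$ connected components, and
\[
\begin{gathered}
 |\{e\le\Lambda\}\setminus G|\lesssim\Lambda^{-1-d},\qquad\int_GH[\tilde u]\,dt\lesssim1,\\
 \|u-\tilde u\|_2\lesssim\Lambda^{-3}\quad\text{and}\quad
 H[\tilde u]\lesssim\Lambda^2\quad\text{on }G .
\end{gathered}
\]

The next lemma reduces $A(a)$ to high frequencies. Its proof subdivides time as in the
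long-time Strichartz estimates of \cite{Do}.

\begin{lemma}\label{lm-low}
Let $0<a\le4/15$ and $L_0=m^{-1+2a/5}$. For small $m$, every $m$-family satisfies
\[
 Y\lesssim m^{1+a}+Y_{\rm hi},\qquad Y_{\rm hi}:=\int\|P_{>L_0}w\|_3^3\,dt .
\]
\end{lemma}

\begin{proof}
We have $|F(u)-F(v_j)|\lesssim|w|^3+|v_j|^2|w|$. For an interval $J\subset I_j$,
\eqref{eq-Str} and Bernstein's inequality give
\[
 \|P_Lw\|_{L^2(J;L^6)}\lesssim m^{1/2}+L^{3/2}\int_J\|w\|_3^3\,dt .
\]
The $I_j$ can be cut into a total of at most $m^{-1/5}+L^{3/2}m^{-1/2}Y$ intervals on which
the last term is at most $m^{1/2}$. Therefore
\[
 \int\|P_Lw\|_6^2\,dt\lesssim m^{4/5}+L^{3/2}m^{1/2}Y .
\]
Also $\int\|P_Lw\|_2^6\,dt\lesssim\min(m^3,m^2L^{-2})$. By H\"older's inequality,
\begin{align*}
 \int\|P_Lw\|_3^3\,dt
 &\le\Big(\int\|P_Lw\|_2^6\,dt\Big)^{1/4}\Big(\int\|P_Lw\|_6^2\,dt\Big)^{3/4}\\
 &\lesssim m^{27/20}+m^{1/4}(mL)^{5/8}Y^{3/4}.
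\end{align*}
Summing the cube roots over $L\le L_0$, we obtain
\[
 Y\lesssim m^{27/20}|\log m|^3+m^{(1+a)/4}Y^{3/4}+Y_{\rm hi}.
\]
Young's inequality completes the proof.
\end{proof}

Hypothesis \eqref{eq-Ons} is used only to start the iteration. Together with
$\|P_{>L_0}v_j\|_3^3\lesssim L_0^{-3/2}H[v_j]^{3/2}$ and \eqref{eq-fam}, it gives
$Y_{\rm hi}\lesssim L_0^{-1-\sigma}+L_0^{-3/2}m^{-1/6}$. This is $O(m^{1+a})$ if $a$ is
small. Hence
\begin{equation}\label{eq-base}
 A(a)\text{ holds for some }a\in(0,4/15].
\end{equation}

\subsection{The Morawetz step}

\begin{lemma}\label{lm-BA}
If $0<d\le4/5$, then $B(d)$ implies $A(d/3)$.
\end{lemma}

\begin{proof}
Fix an $m$-family. We first show that for $\Lambda\ge1/m$,
\begin{equation}\label{eq-W}
 \int_{\{e\le\Lambda\}}\|w\|_4^4\,dt\lesssim(m\Lambda)^{3/2}m^d .
\end{equation}
Take $G$ and $\tilde u$ from $B(d)$. On $\{e\le\Lambda\}$ we have $H[w]\lesssim\Lambda$, so
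the times outside $G$ contribute $O(\Lambda^{-d})=O(m^d)$.

The components of $G$ meet the $I_j$ in $O(\Lambda^{1-d}+m^{-1/5})$ intervals. Replace each
of these by the convex hull of its intersection with the closed set $\{e\le\Lambda\}$, and
let $\Omega$ be the union of the resulting intervals. On $\Omega$ put
$\tilde w=\tilde u-v_j$. Then
\[
 \|\tilde w\|_2^2\lesssim m,\qquad\|\nabla\tilde w\|_2\lesssim\Lambda,\qquad
 \int_\Omega\|\nabla\tilde w\|_2^2\,dt\lesssim1 .
\]
Between consecutive jumps of $\tilde u$ we have
$i\partial_t\tilde w+\Delta\tilde w=F(\tilde w)+R$, where
$R=F(\tilde u)-F(v_j)-F(\tilde w)\in L^1H^1$. By \eqref{eq-fam},
\[
 \|R\|_2\lesssim m^{-1/3}\|\tilde w\|_4^2+m^{-2/3}m^{1/2}.
\]

We apply \eqref{eq-Mor} on each piece and add. By \eqref{eq-MLip}, each of the
$O(\Lambda^2)$ jumps changes $\cM[\tilde w]$ by $O(m\Lambda^{-2})$. At the endpoints of the
intervals forming $\Omega$ we have $e\le\Lambda$, and so
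\[
 |\cM[\tilde w]|\le|\cM[w]|+O(m\Lambda^{-2})\lesssim m^{3/2}\Lambda^{1/2}.
\]
Thus $X=\int_\Omega\|\tilde w\|_4^4\,dt$ satisfies
\[
 X\lesssim(\Lambda^{1-d}+m^{-1/5})m^{3/2}\Lambda^{1/2}+m+m^{2/3}X^{1/2}+m^{5/6}.
\]
Since $d\le4/5$ and $m\Lambda\ge1$, this gives $X\lesssim(m\Lambda)^{3/2}m^d$. Finally,
$\|f\|_4^4\lesssim\|f\|_2\|\nabla f\|_2^3$ yields
\[
 \int_{\Omega\cap\{e\le\Lambda\}}\|u-\tilde u\|_4^4\,dt
 \lesssim\Lambda^{-2}\int_G(e+H[\tilde u])\,dt\lesssim m^2 .
\]
This proves \eqref{eq-W}.

Now let $a=d/3$. We estimate $Y_{\rm hi}$ by means of
$\|P_{>L_0}w\|_3^3\lesssim\|P_{>L_0}w\|_2\|w\|_4^2$ and the Cauchy-Schwarz inequality. The
set $\{e\le1/m\}$ contributes $O(L_0^{-1}m^{d/2})=O(m^{1+a})$. For $n\ge1$, the set
$\{2^{n-1}<me\le2^n\}$ has measure $O(2^{-n}m)$. By \eqref{eq-W} and
$\int\|w\|_4^4\,dt\lesssim1$, it contributes at most a constant times
\[
 m\min\big(2^{n/4}m^{d/2},\,2^{-n/2}\big).
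\]
The sum over $n$ is $O(m^{1+d/3})$. Lemma \ref{lm-low} gives $A(d/3)$.
\end{proof}

\subsection{The approximation step}

\begin{lemma}\label{lm-AB}
If $0<a\le4/15$, $0<d\le4/5$ and $d<3a/(1-a)$, then $A(a)$ implies $B(d)$.
\end{lemma}

\begin{proof}
For large $\Lambda$, set
\[
 K=\Lambda^{1+d},\qquad N=\Lambda^{3+d},\qquad M=\Lambda^{7/2}.
\]
Let $\Pi$ be the sharp Fourier projection onto $[-M,M]^3$, and let $h(t)=H[\Pi u(t)]$.
Since $\Pi$ is bounded on $L^4$, we have $h\le C_1e$ with an absolute constant $C_1$.

\emph{Step 1: restarting times.}
Divide $[0,T]$ into consecutive closed intervals $J_0,\dots,J_{n-1}$ of equal length
$\tau\sim c\Lambda^{-2}$, where $c>0$ is a small absolute constant. Let $e^*$ be the
uncentered maximal function of $e\mathbf 1_{[0,T]}$. By lower semicontinuity, $e\le e^*$ on
$[0,T]$. The set $\{e^*>K\}$ is open and has measure $O(1/K)$.

Call $i$ \emph{exceptional} if this set covers more than half of $J_i$. There are
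$O(\Lambda^{1-d})$ such indices, and for them we choose $s_i\in J_i$ arbitrarily. For the
other indices, let $s_i$ minimize $e$ on $J_i\cap\{e^*\le K\}$. Then
\begin{equation}\label{eq-si}
 e(s_i)\le e^*(s_i)\le K,\qquad\tau e(s_i)\le2\int_{J_i}e\,dt .
\end{equation}
Put $s_n=T$ and $I_i=[s_i,s_{i+1}]$.

\emph{Step 2: peaks of the free wave.}
Let $f=e^{it\Delta}P_{\le N}\phi$ and $L>\Lambda$. An interval of length $L^{-2}$ meets
$O(1)$ of the $I_i$. Sobolev's inequality in $t$ on such intervals, Bernstein's inequality
and \eqref{eq-Str} give
\begin{align*}
 \sum_i\|P_Lf\|_{L^\infty(I_i\times\R^3)}^2
 &\lesssim\int_\R\big(L^2\|P_Lf\|_\infty^2+L^{-2}\|\Delta P_Lf\|_\infty^2\big)dt\\
 &\lesssim L^3\|P_L\phi\|_2^2\lesssim L .
\end{align*}
Hence $\sum_i\|P_{>\Lambda}f\|_{L^\infty(I_i\times\R^3)}^2\lesssim N$, while
$\|P_{\le\Lambda}f\|_\infty\lesssim\Lambda^{1/2}$. It follows that
\begin{equation}\label{eq-peak}
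 \|f\|_{L^\infty(I_i\times\R^3)}\le K
\end{equation}
for all but $O(N/K^2)=O(\Lambda^{1-d})$ indices. We declare those indices exceptional too.

\emph{Step 3: the strong solutions.}
Call $i$ \emph{eligible} if it is not exceptional and $h(s_i)\le2C_1\Lambda$. For such $i$
write $s=s_i$, and let $v_i$ and $y$ be the strong solutions with
\[
 v_i(s)=P_{\le\Lambda^5}\big(u(s)-e^{is\Delta}P_{>N}\phi\big),\qquad y(s)=\Pi u(s).
\]
Since $K^{1/2}\Lambda^{-5}\le N^{-1}$,
\begin{equation}\label{eq-vi}
 \|u(s)-v_i(s)\|_2\lesssim N^{-1},\qquad H[v_i]\lesssim1+e(s)\lesssim K .
\end{equation}
By \eqref{eq-si}, the sum of $|I_i|H[v_i]$ over eligible $i$ is $O(1)$. We claim that on
$I_i$,
\begin{equation}\label{eq-claim}
 \int_{I_i}\|v_i\|_\infty^2\,dt\le\frac1{16},\qquad
 \|\Pi(v_i-y)\|_2\lesssim N^{-1},\qquad\|v_i\|_\infty\lesssim K\log\Lambda .
\end{equation}

If $c$ is small, then $y$ obeys \eqref{eq-LWP} on $I_i$, and
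$\int_{I_i}\|y\|_\infty^2dt\le1/100$. Let $z=v_i-y$ and
$\theta=K^{1/2}/M=\Lambda^{-3+d/2}$. Then $\|z(s)\|_2\lesssim\theta$. As long as
$\int_s^t\|v_i\|_\infty^2\le1$, Gronwall's inequality and \eqref{eq-Str} give
\[
 \|z\|_{L^\infty L^2\cap L^2L^6}\lesssim\theta,\qquad
 \|\nabla z\|_{L^2L^6}\lesssim K^{1/2}.
\]
Therefore $\int_s^t\|z\|_\infty^2\lesssim K/M=o(1)$. The first bound in \eqref{eq-claim}
follows by continuity in $t$.

Next let $\zeta=e^{i(t-s)\Delta}(1-\Pi)u(s)$ and $r=z-\zeta$. Then $\Pi r=\Pi z$ and
$r(s)=v_i(s)-u(s)$. Moreover
\[
 |(i\partial_t+\Delta)r|\lesssim|y|^2|r|+|y|^2|\zeta|+|z|^3 .
\]
By \eqref{eq-bil} with $\epsilon=1/100$, and because $d\le4/5$,
\begin{align*}
 \||y|^2\zeta\|_{L^1L^2}&\le\|y\zeta\|_{L^2_{t,x}}
 \lesssim\Lambda^{1/2}M^{-1/2+\epsilon}\theta=\Lambda^{-17/4+d/2+7\epsilon/2}\le N^{-1},\\
 \||z|^3\|_{L^1L^2}&\lesssim\theta K/M=\Lambda^{-11/2+3d/2}\le N^{-1}.
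\end{align*}
Gronwall's inequality gives $\|r\|_2\lesssim N^{-1}$, which implies the second bound.

For the third bound, Duhamel's formula for $u$ and for $v_i$ gives
\[
 v_i(t)=P_{\le\Lambda^5}\Big(f(t)-i\int_0^se^{i(t-t')\Delta}F(u)\,dt'\Big)
 -i\int_s^te^{i(t-t')\Delta}F(v_i)\,dt' .
\]
Let $k_L(t)=\min(L^3,|t|^{-3/2})$, which has integral $O(L)$; the same kernel bound is
used in \cite[Lemma 3.1]{LZ}. Since
$\|F(g)\|_{W^{1,1}}\lesssim\|g\|_4^2\|g\|_{H^1}\lesssim H[g]$, the dispersive and Bernstein
inequalities give
\[
 \|P_Le^{it\Delta}F(g)\|_\infty\lesssim L^{-1}k_L(t)H[g].
\]
The kernel $k_L$ is even and decreasing in $|t|$, and $k_L(t-t')\le k_L(s-t')$ for
$t'\le s\le t$. Using \eqref{eq-peak}, we obtain
\[
 \|P_Lv_i(t)\|_\infty\lesssim K+e^*(s)+H[v_i]\lesssim K .
\]
Persistence of regularity gives $\|v_i\|_{H^2}\lesssim\Lambda^6$, so also
$\|P_Lv_i\|_\infty\lesssim\Lambda^6L^{-1/2}$. Summing over $L$ completes the proof of
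\eqref{eq-claim}.

\emph{Step 4: $u$ follows most of the $v_i$.}
Let $m=C_2N^{-2}$, with $C_2$ so large that $\|u(s_i)-v_i(s_i)\|_2^2\le m/4$ for all
eligible $i$. Call an eligible index \emph{good} if $\|u-v_i\|_2^2\le m$ on $I_i$.

Suppose that $\lceil\Lambda^{1-d}\rceil$ eligible indices are not good. By \eqref{eq-vi} and
\eqref{eq-claim}, the corresponding intervals $I_i'$ from Lemma \ref{lm-exit} form an
$m$-family when $\Lambda$ is large. Then $A(a)$ gives
\[
 \frac{\Lambda^{1-d}\,m}{K\log\Lambda}\lesssim m^{1+a},
 \qquad\text{that is,}\qquad\Lambda^{a(6+2d)-2d}\lesssim\log\Lambda .
\]
The exponent is positive because $d<3a/(1-a)$, so this is impossible for large $\Lambda$.
Hence all but $O(\Lambda^{1-d})$ eligible indices are good.

\emph{Step 5: counting the components.}
Let $i$ be good. On $I_i$ we have $\|\Pi(u-y)\|_2\lesssim N^{-1}$, by \eqref{eq-claim}.
Consequently,
\[
 \|\Pi u\|_{H^1}\le\|y\|_{H^1}+C\Lambda^{1/2-d},\qquad
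 \|\Pi u-y\|_2\lesssim N^{-1}+\Lambda^{1/2}/M\lesssim\Lambda^{-3}.
\]
Both $\Pi u$ and $y$ have $L^6$ norm $O(\Lambda^{1/2})$, so $\|\Pi u\|_4^4$ and $\|y\|_4^4$
differ by $O(\Lambda^{-3/2})$. Since $H[y]=h(s_i)$ is conserved,
\begin{equation}\label{eq-drift}
 h(s_{i+1})\le h(s_i)+C\Lambda^{1-d}.
\end{equation}

Call a non-exceptional index \emph{low} if $e(s_i)\le\Lambda$. Low indices are eligible. By
\eqref{eq-si}, only $O(\Lambda)$ non-exceptional indices are not low.

Consider the maximal strings of consecutive good indices that contain a low index. By Steps
1, 2 and 4, all but $O(\Lambda^{1-d})$ of them are followed by an index with
$h(s_i)>2C_1\Lambda$. Along such a string $h(s_i)$ rises from at most $C_1\Lambda$, in steps
bounded by \eqref{eq-drift}. So the string contains $\gtrsim\Lambda^d$ indices with
$h(s_i)>C_1\Lambda$, and these are not low. Hence there are $O(\Lambda^{1-d})$ strings in
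total.

Let $G$ be the union of the $I_i$ over these strings, and let $\tilde u=v_i$ on $I_i$. Only
the bound on $|\{e\le\Lambda\}\setminus G|$ remains to be checked. Let $t\in J_i$ satisfy
$e(t)\le\Lambda$ and $e^*(t)\le K$. If $i$ is not exceptional, then it is low, by the
choice of $s_i$. If in addition $i$ is good and is not the first index of its string, then
$t\in I_{i-1}\cup I_i\subset G$. The times we have excluded have measure
$O(1/K+\tau\Lambda^{1-d})=O(\Lambda^{-1-d})$.
\end{proof}

\subsection{Conclusion}

Since $a+a^2<a/(1-a)$, Lemmas \ref{lm-AB} and \ref{lm-BA} show that $A(a)$ implies
$A(\min(a+a^2,4/15))$. Starting from \eqref{eq-base}, we reach $A(4/15)$ in finitely many
steps.

Let $v^N=S_t(P_{\le N}\phi)$ on $[0,t_0]$, where $t_0=\min(T,c(1+H[\phi])^{-2})$ with $c$
small. By \eqref{eq-LWP} and persistence of regularity,
\[
 \int_0^{t_0}\|v^N\|_\infty^2\,dt\le\frac1{16},\qquad
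 \|v^N\|_\infty^2\lesssim\|v^N\|_{H^1}\|v^N\|_{H^2}\lesssim N .
\]
Take $m=CN^{-2}\ge4\|P_{>N}\phi\|_2^2$. If the second alternative of Lemma \ref{lm-exit}
occurs for a large $N$, then $(I',v^N)$ is an $m$-family with one member. Property
$A(4/15)$ gives $mN^{-1/2}\lesssim m^{19/15}$, that is, $N^{-1/2}\lesssim N^{-8/15}$. This
fails for large $N$.

Hence $\|u-v^N\|_2^2\le CN^{-2}$ on $[0,t_0]$ for all large $N$, and $u=S_t\phi$ there. Since
$H[u(t_0)]=H[\phi]$, we can repeat the argument from $t_0$ with the same step length.
Finitely many steps cover $[0,T]$. \qed

\section{Proof of Theorem \ref{thm-foc}}

Let $\lambda=-1$, and let $\tau(\phi)$ be the forward lifespan of $S_t\phi$. We first show
that every solution on $[0,T]$ with \eqref{eq-class} and $\mu_0(H^1)=1$ satisfies
\begin{equation}\label{eq-life}
 \tau(\phi)>T\quad\text{for $\mu_0$-almost every }\phi,\qquad\mu_t=(S_t)_\#\mu_0 .
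\end{equation}
Almost every trajectory from Lemma \ref{lm-sup} lies in $L^4([0,T];H^1)$. Let
$v=S_tu(0)$. On a compact interval where both are defined, and at whose left endpoint they
agree, \eqref{eq-Str} gives
\[
 \|u-v\|_{L^2L^6}\lesssim\big(\|u\|_{L^4L^6}^2+\|v\|_{L^4L^6}^2\big)\|u-v\|_{L^2L^6}.
\]
Subdividing time, we conclude that $u=v$ as long as both exist. If $\tau=\tau(u(0))\le T$,
then the local theory \eqref{eq-LWP} forces $\|u(t)\|_{H^1}^4\gtrsim(\tau-t)^{-1}$ as
$t\nearrow\tau$. This contradicts $u\in L^4H^1$, and proves \eqref{eq-life}.

\subsection{The case $\liminf R_k<\infty$}

Chebyshev's inequality, applied along a subsequence of $k$, shows that $\mu_0$ is
supported in a ball of $H^1$. By \eqref{eq-LWP}, formula \eqref{eq-sol} then defines a
solution satisfying \eqref{eq-class} for some $T>0$, as in \cite{CHPS}. It is unique by
\eqref{eq-life}.

\subsection{The case $R_k\to\infty$}

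As in \cite{CHPS}, we mix concentrating Gaussians. Let $g$ be a real Gaussian with
$\|g\|_2=1$ and $\|\nabla g\|_2\le1$, and let $f_j(x)=j^{3/2}g(jx)$. Then
$\|f_j\|_{H^1}^2\le2j^2$. The energies
\[
 E_j=\tfrac12j^2\|\nabla g\|_2^2-\tfrac14j^3\|g\|_4^4
\]
tend to $-\infty$. Since $f_j$ is real, the virial identity \cite{Gl} gives
\[
 0\le\|xS_tf_j\|_2^2\le j^{-2}\|xg\|_2^2+8E_jt^2,\qquad0\le t<\tau(f_j).
\]
Hence $\tau(f_j)\to0$. Define
\[
 p_j=2^{-j}\inf_{k\in\N}\min\Big\{1,\Big(\frac{R_k^2}{2j^2}\Big)^k\Big\}\quad(j\ge2),
 \qquad p_1=1-\sum_{j\ge2}p_j .
\]
Every $p_j$ is positive, because $R_k\to\infty$. The state
$\gamma_0^{(k)}=\sum_jp_j(|f_j\rangle\langle f_j|)^{\otimes k}$ is admissible, and
\[
 \|\gamma_0^{(k)}\|_{k,1}\le2^k+\sum_{j\ge2}2^{-j}R_k^{2k}\le R_k^{2k}.
\]
For every $T>0$, its de Finetti measure gives positive mass to $\{\tau\le T\}$. By
\eqref{eq-life}, no solution satisfying \eqref{eq-class} exists. \qed

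\end{document}
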